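\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{{\bf M}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\E}{{\bf E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Asymptotically optimal cubature formulas]{Asymptotically optimal cubature formulas on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the least error of a cubature formula with $N$ nodes on a Sobolev space is asymptotic to a constant times a power of $N$, and that the constant is the same for all compact manifolds of given dimension and volume. For positive formulas in dimensions 8 and 24 we find this constant. It is attained, for all Sobolev spaces at once, by equal-weight formulas which are exact on band-limited functions. As a consequence we prove the conjecture of Brauchart, Hardin and Saff on the second term of the optimal Riesz energy for the spheres $S^8$ and $S^{24}$.
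\end{abstract}

\maketitle

\section{Introduction}

Numerical integration on spheres and other compact manifolds is needed in geodesy, statistics and signal analysis, and the orders of magnitude in this subject are well understood. Pesenson and Geller \cite{PG} constructed positive cubature formulas which are exact on a space of band-limited functions and whose number of nodes is a bounded multiple of its dimension. The weights can be taken equal \cite{BRV}, \cite{GG}. On Sobolev spaces such formulas have errors of the best possible order \cite{Br}, \cite{BSSW}. They are therefore essentially optimal, and the description of optimal sets of nodes is one of the problems listed in \cite{PG}. The goal of this paper is to pass from orders of magnitude to sharp constants.

Let $\M$ be a compact connected Riemannian manifold without boundary, of dimension $n\geq2$. We scale the metric so that $\Vol(\M)=1$. Let $\Lap$ be the Laplace--Beltrami operator, with eigenvalues $0=\lambda_0<\lambda_1\leq\dots$ and real orthonormal eigenfunctions $u_0=1,u_1,\dots$. The span of the $u_k$ with $\lambda_k\leq\omega$ is denoted by $\E_\omega$. We identify a cubature formula with the measure $\mu=\sum_jw_j\delta_{x_j}$, and we write
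$$
\nu=\mu-dx,\qquad c_k(\nu)=\int_\M u_k\,d\nu .
$$
The formula is \textit{positive} if all $w_j\geq 0$. For $s>n/2$ its largest error on the unit ball $\|(I+\Lap)^{s/2}f\|_{L_2}\leq1$ of the Sobolev space $H^s(\M)$ is
$$
e_s(\mu)=\Big(\sum_{k\geq0}(1+\lambda_k)^{-s}c_k(\nu)^2\Big)^{1/2}.
$$
Let $e_s(N)$ be the infimum of $e_s(\mu)$ over all formulas with at most $N$ nodes, and let $e_s^+(N)$ be the infimum over positive ones. Both have order $N^{-s/n}$ \cite{Br}. We consider the following problems:

1. to decide whether $N^{s/n}e_s(N)$ and $N^{s/n}e^+_s(N)$ converge, and how the limits depend on $\M$;

2. to compute the limits;

3. to find formulas which attain them, if possible with equal weights and independently of $s$;

4. to find the least number of nodes needed for the space $\E_\omega$.

In section 3 we solve the first problem in every dimension. Both limits exist and \textit{do not depend on the manifold}. In sections 4 and 5 we solve the second and third problems for positive formulas when $n=8$ or $n=24$. Let $\Lambda$ be the lattice $E_8$ or the Leech lattice, of covolume one, and let $\zeta_\Lambda(z)=\sum_{\xi\in\Lambda\setminus0}|\xi|^{-z}$ be its Epstein zeta function. We prove that on \textit{every} compact manifold of that dimension
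\begin{equation}\label{main}
\lim_{N\to\infty}N^{s/n}e_s^+(N)=(2\pi)^{-s}\zeta_\Lambda(2s)^{1/2},\qquad s>n/2 .
\end{equation}
One sequence of \textit{equal-weight} formulas, exact on $\E_\omega$ with $\omega\asymp N^{2/n}$, attains this limit for \textit{all} $s$. In section 6 we solve the fourth problem in the same dimensions, allowing an error $O(\omega^{-\infty})$. In section 7 we obtain the second term of the optimal Riesz energy on $S^8$ and $S^{24}$ for all exponents $-2<\sigma<n$, as conjectured in \cite{BHS}.

The Epstein zeta function entered the subject through Sobolev's theory of formulas whose nodes form a lattice in a Euclidean domain \cite{SV}. For formulas with free nodes in such domains see \cite{Pol}. For hypersingular Riesz energies, independence of the manifold is a theorem of Hardin and Saff \cite{HS}. Our lower bounds in dimensions 8 and 24 rest on the auxiliary functions of Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV}. Petrache and Serfaty \cite{PS} deduced from that work the Euclidean analogue of the result of section 7 for $n-2\leq\sigma<n$. To our knowledge the constant in (\ref{main}) was not known on any curved manifold.

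Several things are not proved here. We do not compute the limits in other dimensions. We do not know whether negative weights can improve on (\ref{main}). The formulas of section 6 are not exact in general.

\section{Sobolev norms and periodic measures in local coordinates}

\begin{defn}
A chart on $\M$ is \textit{$\varepsilon$-flat} if it preserves volume and $(1-\varepsilon)|\xi|^2\leq\sum g^{ij}\xi_i\xi_j\leq(1+\varepsilon)|\xi|^2$ throughout its domain.
\end{defn}

Every point lies in such a chart. Indeed, if $J$ is the volume density in normal coordinates, replace $x_1$ by $\int_0^{x_1}J(t,x_2,\dots,x_n)\,dt$ and shrink the domain. We identify objects supported in a chart with their images in $\R^n$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$, and $\Lap_0=-\sum\partial_i^2$. For fixed $s$ we put
$$
\|\nu\|_\tau=\|(\tau^2+\Lap)^{-s/2}\nu\|_{L_2},
$$
with $\Lap_0$ in place of $\Lap$ for distributions on $\R^n$.

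\begin{lem}\label{charts}
There is a constant $K=K(n,s)$ with the following property. Let $\varepsilon\leq1/K$, and let $\psi_a$ be finitely many smooth real functions, each compactly supported in an $\varepsilon$-flat chart, with $\sum\psi_a^2\leq1$. Then for all sufficiently large $\tau$, all distributions $\nu_a$ on $\R^n$ and all distributions $\nu$ on $\M$,
$$
\Big\|\sum_a\psi_a\nu_a\Big\|_\tau^2\leq(1+K\varepsilon)\sum_a\|\nu_a\|_\tau^2,\qquad
\sum_a\|\psi_a\nu\|^2_\tau\leq(1+K\varepsilon)\|\nu\|_\tau^2 .
$$
The norms of $\nu_a$ and $\psi_a\nu$ are the Euclidean ones.
\end{lem}

\begin{proof}
By duality it suffices to prove the two inequalities with the exponent $s/2$ in place of $-s/2$. By interpolation it suffices to treat the exponent $0$ and one integer exponent $r\geq s/2$. For the exponent $0$ they follow from $\sum\psi_a^2\leq1$ and the Schwarz inequality.

Put $D=(\tau^2+\Lap)^r$ and $D_0=(\tau^2+\Lap_0)^r$. In a chart, $D-D_0$ is a sum of terms $\tau^ib(x)\partial^\alpha$ with $i+|\alpha|\leq2r$, and $b=O(\varepsilon)$ when $i+|\alpha|=2r$. The commutators of $D$ and $D_0$ with $\psi_a$ contain only terms with $i+|\alpha|<2r$. By elliptic regularity such terms are $O(1/\tau)$ relative to $D$ or $D_0$. Hence for $f$ on $\R^n$
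$$
D(\psi_af)=\psi_a(D_0f+R_af)+R_a'f,
$$
where $\|R_af\|=O(\varepsilon)\|D_0f\|$ and $\|R'_af\|=O(1/\tau)\|D_0f\|$. For $f$ on $\M$ we get in the same way
$$
\|D_0(\psi_af)\|\leq(1+O(\varepsilon))\|\psi_aDf\|+O(1/\tau)\|Df\| .
$$
The constants in $O(\varepsilon)$ depend only on $n$ and $r$. Both inequalities now follow from the case of exponent $0$.
\end{proof}

Let $m$ be a measure on $\R^n$ which is periodic with respect to a lattice $\Gamma$. It has a Fourier series $\sum_{\xi\in\Gamma^*}\hat m(\xi)e^{2\pi i\xi\cdot x}$ with bounded coefficients. We put
$$
m_h=\sum_{\xi\in\Gamma^*}\hat m(\xi)e^{2\pi i\xi\cdot x/h},\qquad
\cE_s(m)=\sum_{\xi\in\Gamma^*\setminus0}(2\pi|\xi|)^{-2s}|\hat m(\xi)|^2 .
$$
Thus $m_h$ is $m$ contracted by the factor $h$, with the same mean value $\hat m(0)$.

\begin{lem}\label{periodic}
Let $\hat m(0)=0$, let $\chi\in C_c^\infty(\R^n)$ be real, and let $h\to0$.

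1) For fixed $\tau>0$ and $s>n/2$ one has $h^{-2s}\|\chi m_h\|^2_\tau\to\cE_s(m)\int\chi^2$.

2) Let $\chi$ be supported in an $\varepsilon$-flat chart, and let $b<4\pi^2(1-\varepsilon)|\xi|^2$ for all $\xi\in\Gamma^*\setminus0$. Then the projection of $\chi m_h$ onto $\E_{b/h^2}$ is $O(h^\infty)$ in every $C^k$ norm. The same is true for vector-valued $m$ and the Hodge Laplacian on vector fields.
\end{lem}

\begin{proof}
1) The Fourier transform of $\chi m_h$ is $\sum_\xi\hat m(\xi)\hat\chi(\zeta-\xi/h)$. On the Voronoi cell of a point $\xi/h$ in the lattice $\Gamma^*/h$, all terms except the one with index $\xi$ add up to $O(h^\infty)$. This error is negligible because the weight $(\tau^2+4\pi^2|\zeta|^2)^{-s}$ is integrable. On the same cell $h|\zeta|\geq|\xi|/2$, so dominated convergence gives the result.

2) Let $0\leq z\leq b/h^2$ and $e_\xi=e^{2\pi i\xi\cdot x/h}$, $\xi\neq0$. For a smooth amplitude $a$,
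$$
(\Lap-z)(ae_\xi)=\big((4\pi^2h^{-2}|\xi|_g^2-z)a+O(|\xi|/h)\big)e_\xi ,
$$
and the coefficient of $a$ is at least a constant times $|\xi|^2/h^2$. Dividing by it repeatedly, we find for every $A$ an amplitude $a$ with $\chi e_\xi=(\Lap-z)(ae_\xi)+O((h/|\xi|)^A)$, uniformly in $z$. So the inner product of $\chi e_\xi$ with a normalized eigenfunction of eigenvalue $z$ is $O((h/|\xi|)^A)$. Now sum over $\xi$ and over the eigenfunctions, whose number and $C^k$ norms are bounded by powers of $1/h$. The Hodge Laplacian has the same scalar principal symbol, so the argument applies to it too.
\end{proof}

\section{The asymptotic constant on compact manifolds}

A \textit{periodic formula} is a real periodic measure $m$ on $\R^n$ with finitely many atoms in a period cell and no other mass. Let $\rho(m)$ be the number of its atoms per unit volume. Define
$$
C_{n,s}^2=\inf\{\cE_s(m):\ \hat m(0)=1,\ \rho(m)\leq1\},
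$$
where all period lattices are allowed. Define $C^+_{n,s}$ in the same way, using only $m\geq0$. Put $p=2s/n>1$. By scaling, every periodic formula satisfies
\begin{equation}\label{scaling}
C_{n,s}^2\,\hat m(0)^2\leq\rho(m)^p\,\cE_s(m),
\end{equation}
and for $m\geq0$ the same holds with $C^+_{n,s}$.

\begin{thm}\label{universal}
For every $\M$ and every $s>n/2$,
$$
\lim_{N\to\infty}N^{s/n}e_s(N)=C_{n,s}>0,\qquad\lim_{N\to\infty}N^{s/n}e^+_s(N)=C^+_{n,s}.
$$
If a sequence of formulas attains one of these limits in its class, then its nodes are asymptotically uniformly distributed on $\M$.
\end{thm}

\begin{proof}
All constructions below preserve positivity, so we treat both cases together and write $C$ for the constant in question.

\textit{Upper bound.} Let $\hat m(0)=1$ and $\rho(m)\leq1$, and fix a small $\varepsilon$. Cut $\M$ into finitely many pieces with negligible boundaries whose closures lie in $\varepsilon$-flat charts, and enlarge the pieces slightly. This gives a partition of unity $\{\psi_a\}$ and cutoffs $0\leq\chi_a\leq1$, equal to $1$ near $\supp\psi_a$, with $\sum\Vol(\supp\chi_a)\leq1+\varepsilon$. For small $h$ the formula
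\begin{equation}\label{glued}
\mu=\sum_a\psi_am_h
\end{equation}
has at most $(1+2\varepsilon)h^{-n}$ nodes, and $\nu=\sum_a\psi_a\chi_a(m-1)_h$. Fix a large $\tau$. By Lemmas \ref{charts} and \ref{periodic},
$$
\limsup_{h\to0}h^{-2s}\|\nu\|_\tau^2\leq(1+K\varepsilon)(1+\varepsilon)\cE_s(m).
$$
We have $(1+\lambda_k)^{-s}\leq(1+\varepsilon)(\tau^2+\lambda_k)^{-s}$ for all but finitely many $k$, and for each fixed $k$ we have $c_k(\nu)=O(h^\infty)$. Hence
\begin{equation}\label{upper}
\limsup_{h\to0}h^{-2s}\sum_k(1+\lambda_k)^{-s}c_k(\nu)^2\leq(1+O(\varepsilon))\cE_s(m).
\end{equation}
This shows that the upper limits in the theorem are at most $C$. Since $N^{s/n}e_s(N)$ is bounded below \cite{Br}, it also shows that $C>0$.

\textit{Lower bound.} Consider a sequence of formulas $\mu$ with at most $N$ nodes and $h^{-2s}e_s(\mu)^2\leq E$, where $h=N^{-1/n}\to0$. We shall cut periodic formulas out of $\mu$.

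Let $U\subset\M$ be open with negligible boundary, and let $U'=\M\setminus\overline U$. Choose finitely many cutoffs $0\leq\psi_a\leq1$ with disjoint supports, each contained in an $\varepsilon$-flat chart and in one of the sets $U,U'$. Choose compact sets $P_a$ in the interior of $\{\psi_a=1\}$ with $\sum\Vol(P_a)\geq1-\varepsilon$. Put $\nu_a=\psi_a\nu$. Fix $w\in C_c^\infty(\R^n)$ with
$$
w\geq0,\qquad\sum_{\gamma\in\Z^n}w(y+\gamma)=1,\qquad\Vol(\supp w)\leq1+\varepsilon .
$$
For $T>0$, $x\in P_a$ and small $h$, multiply $\mu$ by $w((y-x)/Th)$ and sum the translates of the result by $Th\Z^n$. We obtain a measure $m_h$, where $m=m^{x,T}$ is a periodic formula with period lattice $T\Z^n$. The same operation turns $dx$ into Lebesgue measure. Therefore, for $\xi\in T^{-1}\Z^n$,
$$
\hat m(\xi)-\delta_{\xi,0}=(Th)^{-n}\int w\Big(\frac{y-x}{Th}\Big)e^{-2\pi i\xi\cdot y/h}\,d\nu_a(y).
$$
The right side is a convolution in $x$. The Plancherel theorem gives
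\begin{equation}\label{planch}
\int_{P_a}|\hat m^{x,T}(\xi)-\delta_{\xi,0}|^2dx\leq\int|\hat w(T(\xi-h\zeta))|^2|\hat\nu_a(\zeta)|^2d\zeta .
\end{equation}
Summing over $\xi\neq0$ we get
$$
\int_{P_a}\cE_s(m^{x,T})\,dx\leq\int T^{2s}q(Th\zeta)|\hat\nu_a(\zeta)|^2d\zeta,
$$
where
$$
q(\eta)=\sum_{k\in\Z^n\setminus0}(2\pi|k|)^{-2s}|\hat w(k-\eta)|^2 .
$$
By Parseval's identity,
$$
\sum_{k\in\Z^n}|\hat w(k-\eta)|^2=\int_{[0,1]^n}\Big|\sum_\gamma w(y+\gamma)e^{2\pi i\eta\cdot\gamma}\Big|^2dy\leq1 .
$$
Since $\hat w$ decays rapidly, $q$ is bounded and there is an $R>1$ such that $(2\pi|\eta|)^{2s}q(\eta)\leq1+\varepsilon$ unless $1/R<|\eta|<R$. In this exceptional range the same quantity is bounded by some $B$.

To make the exceptional range harmless we average over the periods $T=T_0R^{2i}$, $1\leq i\leq I$, with $I\geq B/\varepsilon$. For a given $\eta$ at most one of the points $T\eta$ is exceptional. So the average of $T^{2s}q(T\eta)$ is at most $(1+2\varepsilon)(2\pi|\eta|)^{-2s}$. This average is also a bounded function. It is therefore at most $(1+3\varepsilon)(c^2+4\pi^2|\eta|^2)^{-s}$ for a small $c>0$, and we may assume $cT\leq1$ for all our periods. Lemma \ref{charts} with $\tau=c/h$ now gives, for small $h$,
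\begin{equation}\label{avE}
\frac1I\sum_T\sum_a\int_{P_a}\cE_s(m^{x,T})\,dx\leq(1+3\varepsilon)h^{-2s}\sum_a\|\nu_a\|^2_\tau\leq(1+O(\varepsilon))E .
\end{equation}

Next, $|\hat w(T\eta)|^2\leq B'T^{-2s}(c^2+4\pi^2|\eta|^2)^{-s}$, where $B'$ depends only on $w$ and $s$. Use (\ref{planch}) with $\xi=0$. If $T_0$ was chosen large in terms of $w,E,\varepsilon$, we get
\begin{equation}\label{avmean}
\sum_a\int_{P_a}|\hat m^{x,T}(0)-1|\,dx\leq\varepsilon .
\end{equation}
Finally, a node contributes to $m^{x,T}$ only for $x$ in a set of volume at most $(1+\varepsilon)(Th)^n$. If $U$ contains $\alpha N$ nodes, then
\begin{equation}\label{avrho}
\sum_{P_a\subset U}\int_{P_a}\rho(m^{x,T})\,dx\leq(1+\varepsilon)\alpha .
\end{equation}

Raise (\ref{scaling}) to the power $1/(1+p)$, integrate over the sets $P_a\subset U$, and average over $T$. Note that $|b|^{2/(1+p)}\geq1-|b-1|$ for real $b$. H\"older's inequality with (\ref{avmean}) and (\ref{avrho}) yields
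$$
C^2(\Vol(U)-2\varepsilon)_+^{1+p}\leq E_U\,((1+\varepsilon)\alpha)^p,
$$
where $E_U$ is the contribution of $U$ to the left side of (\ref{avE}). The same holds for $U'$, with $1-\alpha$ in place of $\alpha$. Let $N\to\infty$ and then $\varepsilon\to0$. Every limit point $\alpha$ satisfies
$$
C^2\left(\frac{\Vol(U)^{1+p}}{\alpha^p}+\frac{\Vol(U')^{1+p}}{(1-\alpha)^p}\right)\leq E .
$$
The expression in parentheses is at least $1$, with equality only for $\alpha=\Vol(U)$. This gives both the lower bound and the uniform distribution. The theorem is proved.
\end{proof}

\section{A lower bound for positive formulas in dimensions 8 and 24}

In this section $n=8$ or $24$, and $\Lambda=\Lambda^*$ is the lattice from the introduction. We use the following result, which underlies the proof of universal optimality in \cite{CKMRV}.

\begin{thm}[\cite{CKMRV}]\label{magic}
For every $t>0$ there is a radial Schwartz function $f$ on $\R^n$ such that $f(\xi)\leq e^{-4\pi^2t|\xi|^2}$ and $\hat f\geq0$ everywhere, with equality in both inequalities on $\Lambda\setminus0$.
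\end{thm}

For this function the Poisson summation formula gives
\begin{equation}\label{theta}
\hat f(0)-f(0)=\Theta(t):=\sum_{\xi\in\Lambda\setminus0}e^{-4\pi^2t|\xi|^2}.
\end{equation}

We also need a standard fact about functions of $\Lap$. Let $d$ be the distance on $\M$, and put
$$
k_h(x,y)=h^{-n}(1+d(x,y)/h)^{-n-1}.
$$
For a radial Schwartz function $f$, the operator $f(h\sqrt\Lap/2\pi)$ is a semiclassical pseudodifferential operator of order $-\infty$ with principal symbol $f(|\xi|_g/2\pi)$ \cite[Ch.~14]{Z}. Consequently its kernel is
\begin{equation}\label{kernel}
K_h(x,y)=h^{-n}\hat f(d(x,y)/h)+o(1)\,k_h(x,y),
\end{equation}
uniformly as $h\to0$. Let $p_t$ be the heat kernel, and put
$$
H_{\mu,h}(t)=\sum_{k\geq1}e^{-th^2\lambda_k}c_k(\nu)^2=\iint p_{th^2}\,d\mu\,d\mu-\mu(\M)^2 .
$$

\begin{thm}\label{gauss}
Let $h\to0$, and let $\mu$ be positive formulas with at most $h^{-n}$ nodes and $\mu(\M)\to1$. Then $\liminf H_{\mu,h}(t)\geq\Theta(t)$ for every $t>0$.
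\end{thm}

\begin{proof}
We may assume that $H_{\mu,h}(t)$ is bounded. Divide $\M$ into cells $Q$ of diameter at most $h$ and volume comparable to $h^n$. By (\ref{kernel}), $p_{th^2}\geq c_th^{-n}$ on each $Q\times Q$. Since $\mu\geq0$, the Schur test gives
\begin{equation}\label{mass}
\iint k_h\,d\mu\,d\mu\leq Ch^{-n}\sum_Q\mu(Q)^2\leq C_t\big(\mu(\M)^2+H_{\mu,h}(t)\big).
\end{equation}
Take $f$ from Theorem \ref{magic}, and follow the linear programming argument of \cite{CK}. We use $f\leq e^{-4\pi^2t|\cdot|^2}$, then (\ref{kernel}) and (\ref{mass}), and then $\hat f\geq0$:
$$
H_{\mu,h}(t)\geq\iint K_h\,d\mu\,d\mu-f(0)\mu(\M)^2\geq h^{-n}\hat f(0)\sum_jw_j^2-f(0)-o(1).
$$
By the Schwarz inequality $\sum w_j^2\geq h^n\mu(\M)^2$. It remains to apply (\ref{theta}).
\end{proof}

For $h=N^{-1/n}$ one has the identity
\begin{equation}\label{mellin}
N^{2s/n}\big(e_s(\mu)^2-c_0(\nu)^2\big)=\frac1{\Gamma(s)}\int_0^\infty e^{-th^2}H_{\mu,h}(t)\,t^{s-1}dt .
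\end{equation}
If $e_s(\mu)\to0$, then $\mu(\M)\to1$. Theorem \ref{gauss} and Fatou's lemma therefore give
\begin{equation}\label{lower}
\liminf_{N\to\infty}N^{2s/n}e^+_s(N)^2\geq\frac1{\Gamma(s)}\int_0^\infty\Theta(t)t^{s-1}dt=(2\pi)^{-2s}\zeta_\Lambda(2s).
\end{equation}

\section{Asymptotically optimal formulas with equal weights}

The formulas (\ref{glued}) have unequal weights where the charts overlap. To obtain equal weights we join pieces of a lattice along thin seams. The seams create errors at low frequencies, and these are too large for $H^s$. We remove them exactly, by a displacement of the nodes which is small on most of $\M$. The next theorem holds in every dimension $n\geq2$.

\begin{thm}\label{designs}
Let $\Gamma\subset\R^n$ be a lattice of covolume one, and let $s>n/2+1$ be an integer. There exist $c>0$ and, for all large $N$, formulas $\mu_N=N^{-1}\sum_{j=1}^N\delta_{x_j}$ such that, with $h=N^{-1/n}$:

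1) $\mu_N$ is exact on $\E_{c^2/h^2}$;

2) $d(x_i,x_j)\geq ch$ for $i\neq j$;

3) $\limsup N^{2s/n}e_s(\mu_N)^2\leq(2\pi)^{-2s}\zeta_{\Gamma^*}(2s)$.
\end{thm}

\begin{proof}
Fix a small $\varepsilon>0$. We prove 3) up to an error $O(\sqrt\varepsilon)$, with $c$ independent of $\varepsilon$. A diagonal argument then gives the theorem. Constants may depend on $\M,\Gamma,s$ but not on $\varepsilon$, and $N$ is large in terms of $\varepsilon$.

\textit{Step 1. The initial nodes.} By Vitali's theorem there are finitely many disjoint small closed balls $\mathcal B_a$, each inside an $\varepsilon$-flat chart, of total volume at least $1-\varepsilon$. Their complement $\Omega$ is connected. Tile each chart by the lattice cells $h(\gamma+F)$, $\gamma\in\Gamma$, where $F$ is a fundamental parallelepiped centered at $0$. These cells have volume $1/N$.

Take the Voronoi partition of a maximal $Rh$-separated subset of $\M$, where $R$ is large in terms of $F$. Call a Voronoi cell outer if it meets $\Omega$, and inner otherwise. Keep those lattice cells which meet an inner cell. Their union covers the inner cells. It misses the ball of radius $Rh/4$ about the center of each outer cell, so the uncovered part of each outer cell has volume at least $1/N$.

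We divide the uncovered set by the spanning tree method of \cite{GL}. Join two outer cells if their closures meet. This graph is connected because $\Omega$ is. Choose a rooted spanning tree and work from the leaves to the root. At each vertex, take its own uncovered part together with the pieces received from its children. Cut this set into sets of volume $1/N$ and one remainder of smaller volume. The remainder can be chosen inside the vertex's own part, and it is passed to the parent. Nothing remains at the root, because the total volume is a multiple of $1/N$.

Together with the kept lattice cells we obtain a partition $R_1,\dots,R_N$ of $\M$ into sets of volume $1/N$ and diameter at most $Ah$. For a lattice cell let $y_j$ be its center. In the other sets choose $y_j\in R_j$ one after another, at distance at least $bh$ from all points already chosen. This is possible for a small constant $b$, since only boundedly many sets $R_i$ lie near $R_j$. For $x\in R_j$ let $[x,y_j]$ be the straight segment in the chart if $R_j$ is a lattice cell, and the shortest geodesic otherwise.

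\textit{Step 2. The displacement.} As in \cite{BRV}, exactness will come from Brouwer's theorem. Put $\ell=h/c$, with $c$ to be chosen. Let $\Lap_1$ be the Hodge Laplacian on vector fields. Put $P=\chi(\ell^2\Lap_1)$, where $\chi$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Since $\Lap_1\nabla=\nabla\Lap$, we have $P\nabla f=\nabla f$ for $f\in\E_{\ell^{-2}}$. By the semiclassical functional calculus the kernel of $P$ satisfies
$$
|\nabla_x^i\nabla_z^jP(x,z)|\leq C\ell^{-i-j}k_\ell(x,z),\qquad i,j\leq1 .
$$

For a vector field $v$ put $x_j=\exp_{y_j}v(y_j)$, and let $[y_j,x_j]$ be the corresponding geodesic. Define a functional on vector fields $\beta$ by means of line integrals:
$$
T_v(\beta)=\sum_j\int_{R_j}\Big(\int_{[x,y_j]}\beta+\int_{[y_j,x_j]}\beta\Big)dx .
$$
Then $T_v(\nabla f)=N^{-1}\sum f(x_j)-\int f$. Define a vector field $\Phi(v)$ by
$$
\int\Phi(v)\cdot\alpha\,dx=\int v\cdot P\alpha\,dx-T_v(P\alpha)\qquad\text{for all }\alpha .
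$$
It lies in the finite-dimensional space $\mathcal V$ spanned by the eigenfields of $\Lap_1$ with eigenvalues at most $2\ell^{-2}$. If $\Phi(v)=v$, then the choice $\alpha=\nabla f$ shows that the nodes $x_j$ satisfy 1).

Write $v^*(z)=\sup\{|v(z')|+\ell|\nabla v(z')|:\ d(z,z')\leq\ell\}$. The paths $[x,y_j]$ have length $O(h)$. So the kernel bounds give $\Phi(0)^*\leq Bh/2$, with $B$ independent of $c$ for small $c$. Suppose that $v^*\leq Bh$. The contribution of $R_j$ to $\int v\cdot\beta\,dx-(T_v-T_0)(\beta)$ is
$$
\int_{R_j}\big((v\cdot\beta)(x)-(v\cdot\beta)(y_j)\big)dx+h^n\Big((v\cdot\beta)(y_j)-\int_{[y_j,x_j]}\beta\Big).
$$
The first term is at most $Ah^{n+1}\sup|\nabla(v\cdot\beta)|$, and the second is at most $h^n|v(y_j)|^2\sup|\nabla\beta|$. The suprema are over the balls about $y_j$ of radii $Ah$ and $Bh$, respectively. Take for $\beta$ the kernel of $P$ or its derivative in $z$. If $c$ is so small that $(2A+B)h\leq\ell$, we obtain
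\begin{equation}\label{contr}
(\Phi(v)-\Phi(0))^*(z)\leq C'c\int k_\ell(z,x)\,v^*(x)\,dx ,
\end{equation}
with $C'$ independent of $c$. We fix $c$ so small that the integral operator on the right has norm at most $1/2$ on $L_\infty$ and on $L_2$. Then $\Phi$ maps the compact convex set $\{v\in\mathcal V:\ v^*\leq Bh\}$ continuously into itself. It has a fixed point $v$, and by (\ref{contr})
\begin{equation}\label{L2}
\|v^*\|_{L_2}\leq2\|\Phi(0)^*\|_{L_2}.
\end{equation}
Since $|v|\leq Bh$ and $|\nabla v|\leq Bc$, the points $x_j$ are $bh/2$-separated if $c$ is small. This gives 2).

\textit{Step 3. The displacement is small.} Choose cutoffs $0\leq\psi_a\leq1$ supported inside $\mathcal B_a$ such that $\psi=\sum\psi_a$ equals $1$ off a closed set $Z$ of volume at most $2\varepsilon$. Split
$$
T_0(\beta)=T_0(\psi\beta)+T_0((1-\psi)\beta).
$$
Near $\supp\psi_a$ all the sets $R_j$ are lattice cells. So in the chart, $\beta\mapsto T_0(\psi_a\beta)$ is the measure $h\psi_aV_h$, where $V$ is a fixed $\Gamma$-periodic vector-valued measure. Its mean value is $-\int_Fx\,dx=0$. For small $c$, Lemma \ref{periodic} shows that this part contributes $O(h^\infty)$ to $\Phi(0)^*$.

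The other part contributes at most $Ch\int_{Z'}k_\ell(z,x)\,dx$. Here $Z'$ is a neighborhood of $Z$ of width $O(h)$, and $\Vol(Z')\leq3\varepsilon$. Thus (\ref{L2}) gives
\begin{equation}\label{small}
h^n\sum_j|v(y_j)|^2\leq\|v^*\|_{L_2}^2\leq C\varepsilon h^2 .
\end{equation}

\textit{Step 4. The error.} Let $m=\sum_{\gamma\in\Gamma}\delta_\gamma$, so that $\cE_s(m)=(2\pi)^{-2s}\zeta_{\Gamma^*}(2s)$. Put $\nu'=\sum\psi_a(m-1)_h$. The proof of (\ref{upper}) applies to $\nu'$. For $\nu=\mu_N-dx$ and smooth $f$,
$$
\int f\,d(\nu-\nu')=h^n\sum_j\big(f(x_j)-f(y_j)\big)+h^n\sum_j(1-\psi(y_j))f(y_j)-\int(1-\psi)f\,dx .
$$
The balls $B(y_j,(A+B)h)$ have bounded overlap. Since $s>n/2+1$, the Sobolev embedding theorem on these balls gives
$$
h^n\sum_j\sup_{B(y_j,(A+B)h)}\big(|f|^2+h^2|\nabla f|^2\big)\leq C\|(I+h^2\Lap)^{s/2}f\|_{L_2}^2 .
$$
By the Schwarz inequality, (\ref{small}) and $\Vol(Z')\leq 3\varepsilon$, we get
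$$
\Big|\int f\,d(\nu-\nu')\Big|\leq C\sqrt\varepsilon\,\|(I+h^2\Lap)^{s/2}f\|_{L_2}.
$$
In other words,
$$
\sum_k(1+h^2\lambda_k)^{-s}c_k(\nu-\nu')^2\leq C\varepsilon .
$$
By 1), only eigenvalues $\lambda_k>c^2/h^2$ contribute to $e_s(\mu_N)$. For these, $h^{-2s}(1+\lambda_k)^{-s}\leq C(1+h^2\lambda_k)^{-s}$. The triangle inequality and (\ref{upper}) give
$$
\limsup h^{-s}e_s(\mu_N)\leq\cE_s(m)^{1/2}+O(\sqrt\varepsilon).
$$
The theorem is proved.
\end{proof}

We can now prove the main result.

\begin{thm}\label{optimal}
Let $\M$ have dimension $8$ or $24$. Then (\ref{main}) holds for every $s>n/2$. Moreover, there is a sequence of equal-weight formulas $\mu_N$ with properties 1) and 2) of Theorem \ref{designs} such that
$$
\lim_{N\to\infty}N^{s/n}e_s(\mu_N)=(2\pi)^{-s}\zeta_\Lambda(2s)^{1/2}\qquad\text{for all }s>n/2,
$$
and $H_{\mu_N,h}(t)\to\Theta(t)$ for all $t>0$, where $h=N^{-1/n}$.
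\end{thm}

\begin{proof}
Apply Theorem \ref{designs} with $\Gamma=\Lambda$ and $s=n$, and write $H_N=H_{\mu_N,h}$. Consider (\ref{mellin}) for $s=n$. By Theorem \ref{gauss}, the lower limit of the nonnegative integrands is at least $\Theta(t)t^{n-1}$. By property 3), the upper limit of the integrals is at most $\int\Theta(t)t^{n-1}dt$. So the integrands converge to $\Theta(t)t^{n-1}$ in $L_1(0,\infty)$. Each $H_N$ is decreasing and $\Theta$ is continuous, hence $H_N(t)\to\Theta(t)$ for every $t$.

Separation of the nodes and the Gaussian upper bound for the heat kernel \cite{LY} give $H_N(t)\leq Ct^{-n/2}$ for $t\leq1$. Exactness gives $H_N(t)\leq e^{-c^2(t-1)}H_N(1)$ for $t\geq1$. Therefore dominated convergence applies in (\ref{mellin}) for every $s>n/2$. Together with (\ref{lower}) this proves the theorem.
\end{proof}

\section{The optimal number of nodes for band-limited functions}

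Lower bounds for the number of nodes of a positive formula which is exact on $\E_\omega$ were given by Yudin \cite{Y} for spheres and by Steinerberger \cite{St} for manifolds. In dimensions 8 and 24 we obtain the sharp bound.

Let $r$ be the least length of a nonzero vector of $\Lambda$. Let $\Delta_n$ be the density of the sphere packing given by $\Lambda$, so that $\Delta_8=\pi^4/384$ and $\Delta_{24}=\pi^{12}/12!$. Weyl's formula gives
\begin{equation}\label{weyl}
\Big(\frac{\sqrt\omega}{2\pi r}\Big)^n\sim\frac{\dim\E_\omega}{2^n\Delta_n}.
\end{equation}
The error of a formula on the $L_2$-unit ball of $\E_\omega$ is
$$
\delta_\omega(\mu)=\Big(\sum_{\lambda_k\leq\omega}c_k(\nu)^2\Big)^{1/2}.
$$

\begin{thm}
Let $\M$ have dimension $8$ or $24$, and let $\omega\to\infty$.

1) Positive formulas with $\delta_\omega(\mu)\to0$ have at least $(1-o(1))\dim\E_\omega/(2^n\Delta_n)$ nodes.

2) There are positive formulas with $(1+o(1))\dim\E_\omega/(2^n\Delta_n)$ nodes and $\delta_\omega(\mu)=O(\omega^{-\infty})$.
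\end{thm}

\begin{proof}
1) Suppose that along a subsequence there are at most $h^{-n}$ nodes, where $h^2\omega=b$ is fixed. By (\ref{weyl}) we must show that $b\leq4\pi^2r^2$. Put $G(t)=\iint p_{th^2}\,d\mu\,d\mu$. The parabolic Harnack inequality \cite{LY} gives $p_{u/2}\leq Cp_u$ for $u\leq1$. Splitting the spectrum at $\omega$, we get for fixed $t$ and large $\omega$
$$
G(t)\leq2+e^{-tb/2}G(t/2)\leq2+Ce^{-tb/2}G(t).
$$
Hence $G(t_0)\leq4$ for a suitable fixed $t_0$. For $t>t_0$ it follows that
$$
H_{\mu,h}(t)\leq\delta_\omega(\mu)^2+4e^{-(t-t_0)b}.
$$
Theorem \ref{gauss} gives $e^{-4\pi^2r^2t}\leq\Theta(t)\leq4e^{-(t-t_0)b}$. Now let $t\to\infty$.

2) Use the formula (\ref{glued}) with $m=\sum_{\gamma\in\Lambda}\delta_\gamma$ and $h^2\omega=(1-2\varepsilon)4\pi^2r^2$. By (\ref{weyl}) it has at most $(1+O(\varepsilon))\dim\E_\omega/(2^n\Delta_n)$ nodes. By Lemma \ref{periodic} its error is $O(\omega^{-\infty})$. Finally let $\varepsilon\to0$ sufficiently slowly.
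\end{proof}

Thus $N$ nodes can integrate about $65N$ eigenfunctions almost exactly in dimension 8, and about $32373N$ in dimension 24. On the torus $\R^n/\Lambda$ the bound is attained by exact formulas, with nodes $k^{-1}\Lambda/\Lambda$.

\section{Riesz energies and sums of distances on spheres}

For a set $X$ of $N$ points on the unit sphere $S^n\subset\R^{n+1}$ put
$$
E_\sigma(X)=\sum_{i\neq j}|x_i-x_j|^{-\sigma}\quad(\sigma\neq0),\qquad E_0(X)=-\sum_{i\neq j}\log|x_i-x_j| .
$$
Let $V_\sigma$ be the mean value of the kernel over $S^n\times S^n$, and let $A_n$ be the area of $S^n$. The optimal energy $E_\sigma(N)$ is the minimum of $E_\sigma(X)$ for $\sigma\geq0$, and the maximum for $\sigma<0$. By Stolarsky's invariance principle \cite{Sto}, the case $\sigma=-1$ is the problem of least $L_2$-discrepancy with respect to spherical caps. Below, $\zeta_\Lambda$ denotes the analytic continuation of the Epstein zeta function.

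\begin{thm}
Let $n=8$ or $24$. For $-2<\sigma<n$, $\sigma\neq0$,
$$
E_\sigma(N)=V_\sigma N^2+\zeta_\Lambda(\sigma)A_n^{-\sigma/n}N^{1+\sigma/n}+o(N^{1+\sigma/n}),
$$
and
$$
E_0(N)=V_0N^2-\tfrac1nN\log N+\big(\zeta_\Lambda'(0)+\tfrac1n\log A_n\big)N+o(N).
$$
The nodes of the formulas in Theorem \ref{optimal} attain all these expansions.
\end{thm}

\begin{proof}
Put $h=(A_n/N)^{1/n}$. Let $\mu$ be the equal-weight formula on $X$, and let $\nu$ be its difference with the normalized area measure. For $a>0$ put
$$
F_X(a)=N\iint e^{-a|x-y|^2/h^2}d\nu(x)\,d\nu(y),\qquad
F_\Lambda(a)=\sum_{\gamma\in\Lambda}e^{-a|\gamma|^2}-\Big(\frac\pi a\Big)^{n/2}.
$$
For either function put
$$
I_\sigma(F)=\int_0^\infty\big(F(a)-1+e^{-a}\big)a^{\sigma/2-1}da .
$$
Writing the kernels as integrals of Gaussians, we obtain
$$
\frac{h^\sigma}N\big(E_\sigma(X)-V_\sigma N^2\big)=\frac{I_\sigma(F_X)}{\Gamma(\sigma/2)}-1,\qquad
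\frac1N\big(E_0(X)-V_0N^2\big)=\frac{I_0(F_X)}2+\log h .
$$
The theta integral for the Epstein zeta function gives $\zeta_\Lambda(\sigma)=I_\sigma(F_\Lambda)/\Gamma(\sigma/2)-1$ for $-2<\sigma<n$, and hence $\zeta_\Lambda'(0)=I_0(F_\Lambda)/2$. Note that $\Gamma(\sigma/2)<0$ for $-2<\sigma<0$. So in all cases we must show that $\min_XI_\sigma(F_X)\to I_\sigma(F_\Lambda)$.

The function $F_X$ does not change when we rescale the sphere to unit volume, and then $h=N^{-1/n}$. Put $t=1/4a$. By (\ref{kernel}),
$$
Ne^{-a|x-y|^2/h^2}=(4\pi t)^{n/2}p_{th^2}(x,y)+o(1)k_h(x,y).
$$
Together with (\ref{mass}) this gives
$$
F_X(a)=(4\pi t)^{n/2}H_{\mu,h}(t)+o(1)\big(1+H_{\mu,h}(t)\big).
$$
By Poisson summation $F_\Lambda(a)=(4\pi t)^{n/2}\Theta(t)$. Thus Theorem \ref{gauss} shows that $\liminf F_X(a)\geq F_\Lambda(a)$ for every sequence of sets $X$. For the nodes of Theorem \ref{optimal} we have $F_X(a)\to F_\Lambda(a)$. It remains to pass to the limit in the integral.

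The Gaussian kernel is positive definite, so $F_X\geq0$. Also
\begin{equation}\label{offdiag}
F_X(a)-1=\frac1N\sum_{i\neq j}e^{-a|x_i-x_j|^2/h^2}-N\iint e^{-a|x-y|^2/h^2}dx\,dy\geq-Ca^{-n/2}.
\end{equation}
Hence $F_X(a)-1+e^{-a}\geq-C\min(a,a^{-n/2})$. This bound is integrable against $a^{\sigma/2-1}da$, and Fatou's lemma gives $\liminf I_\sigma(F_X)\geq I_\sigma(F_\Lambda)$.

Now let $X$ be the set of nodes from Theorem \ref{optimal}. For $a\geq1$, separation and (\ref{offdiag}) give $F_X(a)-1\leq Ce^{-c'a}$. For $a\leq1$ we use exactness. The kernel $g=Ne^{-a|x-y|^2/h^2}$ defines a nonnegative operator which commutes with $\Lap$, and $c_k(\nu)=0$ for $h^2\lambda_k\leq c^2$. Therefore
$$
F_X(a)\leq c^{-2n}\iint(h^2\Lap_x)^ng\,d\nu\,d\nu .
$$
If $h^2\leq a\leq1$, then $|(h^2\Lap_x)^ng|\leq CNa^ne^{-a|x-y|^2/2h^2}$. By separation, the measure $|\nu|$ of a ball of radius $\varrho\geq h$ is $O(\varrho^n)$. So $F_X(a)\leq Ca^{n/2}$. If $a\leq h^2$, then $|(h^2\Lap_x)^ng|\leq CNh^{2n-2}a$. In both cases $F_X(a)\leq Ca$, and dominated convergence gives $I_\sigma(F_X)\to I_\sigma(F_\Lambda)$. The theorem is proved.
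\end{proof}

The dimensions 8 and 24 entered our proofs only through Theorem \ref{magic}. The same arguments apply to surfaces and the hexagonal lattice, given the corresponding auxiliary functions in the plane, whose existence was conjectured in \cite{CK}.

\end{document}
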